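\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ph}{\varphi}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
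\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{Jacquet's conjecture on trilinear periods in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $k$ be a global field with adele ring $\A$, and let $E$ be a reduced commutative $k$-algebra of dimension $3$, a product of $c$ fields. Let $\Pi$ be a unitary cuspidal automorphic representation of $GL_2(\A_E)$ whose central character is trivial on $\A^\times$. For a quaternion algebra $B$ over $k$, write $\Pi^B$ for the Jacquet--Langlands transfer of $\Pi$ to $B^\times(\A_E)$, or zero if there is none, and put
\begin{equation}
\cP(f)=\int_{\A^\times B^\times(k)\bs B^\times(\A)}f(b)\,db,\qquad f\in\Pi^B .
\end{equation}
For $E=k\times k\times k$, Jacquet predicted that some such period is nonzero exactly when the triple product $L$-function of $\Pi$ does not vanish at its center.

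Over number fields the problem is solved. Harris and Kudla \cite{HK1,HK2} proved the conjecture, Prasad and Schulze-Pillot \cite{PS} extended it to every $E$, and Ichino \cite{Ic} refined it to an exact formula. The algebra $B$ is determined by local root numbers \cite{Pr1,Lo,Pr2,PS,Gan,Ch}. Over function fields the closest result we know is Wei's central value formula for triples of forms of Drinfeld type \cite{We1}. The Siegel--Weil formulas of Wei \cite{We2} and Xiong \cite{Xi} assume odd characteristic and a convergent theta integral, which excludes $B=M_2(k)$. The analogous problem for toric periods was solved by Chuang and Wei \cite{CW} in odd characteristic and by Qiu \cite{Qi} in general.

In this paper we remove the hypothesis that $k$ is a number field. We prove the nonvanishing criterion, the exact formula and the root number recipe over every global function field, with no condition on the characteristic $p$, on the ramification of $\Pi$, or on $B$. We also allow $E$ to be inseparable. There are two such algebras, $k\times k^{1/2}$ for $p=2$ and $k^{1/3}$ for $p=3$, and they lead to different $L$-functions.

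For a place $v$ of $k$, write $E_v=\prod_{w|v}E_w$, and let $\rho_w$ be the Langlands parameter of $\Pi_w$. If $E_w/k_v$ is separable, let $r_w$ be the tensor induction of $\rho_w$ to $k_v$. If it is inseparable, the two fields have the same Weil group, and we let $r_w=\Sym^p\rho_w$. Put
\[
r_v=\bigotimes_{w|v}r_w,\qquad L(s,\Pi,r)=\prod_vL(s,r_v),\qquad
\epsilon_v(\Pi)=\epsilon(\tfrac12,r_v)\,\eta_v(-1)=\pm1 .
\]
Here $\eta_v$ is the sign character of the Galois action on the $k_v$-algebra maps $E_v\to\bar k_v$. The representation $r_v$ is symplectic, so its root number does not depend on an additive character. For \'etale $E$ this is the usual (twisted) triple product $L$-function, of degree $8$. In the inseparable cases, identify $k^{1/p}$ with $k$ by Frobenius. Then $L(s,\Pi,r)$ is $L(s,\pi'\times\Sym^2\pi)$ for $p=2$, $\Pi=\pi'\otimes\pi$, and it is $L(s,\Sym^3\pi)$ for $p=3$, $\Pi=\pi$.

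Let $\epsilon(B_v)$ be $1$ if $B_v$ is split and $-1$ otherwise. Define a linear form on $\Pi_v^B\otimes\Pi_v^{B\vee}$ by
\[
\alpha_v(f_v\otimes f_v')=\int_{k_v^\times\bs B_v^\times}\langle\Pi_v^B(b)f_v,f'_v\rangle\,db .
\]
The integral converges absolutely (Lemma \ref{local}).

\begin{mainthm}\label{A}
Let $k$ be any global function field and $E$ any reduced cubic $k$-algebra.

(i) $L(\frac12,\Pi,r)\ne0$ if and only if $\cP(f)\neq0$ for some quaternion algebra $B$ and some $f\in\Pi^B$.

(ii) For every place $v$ and every quaternion algebra $B_v$ over $k_v$, the form $\alpha_v$ is nonzero if and only if $\epsilon(B_v)=\epsilon_v(\Pi)$. The algebra $B$ in (i) is unique: it ramifies exactly where $\epsilon_v(\Pi)=-1$.
\end{mainthm}

For the exact formula, use Tamagawa measures in the period and in the Petersson pairing $\langle\ ,\ \rangle$ between $\Pi^B$ and $\Pi^{B\vee}$, and factor both $db$ and $\langle\ ,\ \rangle$ over the places. Put
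\[
\cL=\frac{\zeta_E(2)}{\zeta_k(2)^2}\cdot\frac{L(\frac12,\Pi,r)}{L(1,\Pi,\Ad)},
\]
and let $\cL_v$ be the same expression in the local factors at $v$.

\begin{mainthm}\label{B}
With $k$ and $E$ as above, for every $B$ with $\Pi^B\neq0$ and all $f=\otimes f_v\in\Pi^B$, $f'=\otimes f'_v\in\Pi^{B\vee}$,
\[
\cP(f)\,\cP(f')=2^{-c}\,\cL\,\prod_v\frac{\alpha_v(f_v\otimes f'_v)}{\cL_v}.
\]
Almost all factors of the product are equal to $1$.
\end{mainthm}

Together with the work quoted above, this settles the conjecture and its refinement over all global fields.

In the inseparable cases the period is a sum over Frobenius pullbacks. Let $C$ be a smooth projective geometrically connected curve of genus $g_C$ over $\mathbb F_q$, with absolute Frobenius $\mathrm{Fr}$. Unramified automorphic forms for $PGL_2$ are functions of $PGL_2$-bundles $\mathcal V$ on $C$. Put $\|f\|^2=\sum|f(\mathcal V)|^2/|\Aut\mathcal V|$.

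\begin{maincor}\label{Cor}
Let $f,f'$ be unramified cuspidal Hecke eigenforms for $PGL_2$, generating $\pi,\pi'$. If $p=3$, then
\[
\Big|\sum_{\mathcal V}\frac{f(\mathrm{Fr}^*\mathcal V)}{|\Aut\mathcal V|}\Big|^2
=\frac{L(\frac12,\Sym^3\pi)}{2\,L(1,\pi,\Ad)}\,\|f\|^2 .
\]
If $p=2$, then
\[
\Big|\sum_{\mathcal V}\frac{f'(\mathcal V)f(\mathrm{Fr}^*\mathcal V)}{|\Aut\mathcal V|}\Big|^2
=\frac{q^{3-3g_C}\,L(\frac12,\pi'\times\Sym^2\pi)}{4\,L(1,\pi,\Ad)L(1,\pi',\Ad)}\,\|f\|^2\|f'\|^2 .
\]
\end{maincor}

Over number fields the central value of the symmetric cube is related instead to a period against two cubic theta functions \cite{GJR}, for which an exact formula is conjectured in \cite{CFS}.

The plan of the proof is that of Harris and Kudla: the integral of Garrett \cite{Ga} and Piatetski-Shapiro--Rallis \cite{PSR}, a Siegel--Weil formula, and a seesaw. The local identity which makes the result exact is modeled on Ichino's. These tools have to be rebuilt so as to work for $p=2$ and for inseparable $E$. We use Waldspurger's model \cite{Wa} of the Weil representation for similitudes, in which no square classes and no disconnected groups appear. In place of a regularized theta integral we use, at one place, a test function of regular support, an idea taken from \cite{YZZ}. Its average over the maximal compact subgroup of $GSp_6$ gives back the spherical section, so nothing is lost, and the Siegel--Weil formula we need becomes elementary. Uniqueness of local invariant forms is needed, and proved, only for principal series. The root numbers are found by a global argument in the spirit of \cite{Pr2,PS}.

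Sections 1 and 2 treat the zeta integral, \S3 the Shimizu lifting, and \S4 the Siegel--Weil formula. Theorem \ref{B} and its corollary are proved in \S5, and Theorem \ref{A} in \S6.

\section{The integral representation}

From now on $k$ is a function field. We use the following known facts, all valid in every characteristic.

(a) The local components of a unitary cuspidal representation of $GL_2$ are tempered, and their parameters come from one global $\ell$-adic representation (Drinfeld, Lafforgue; see \cite[VI.9, VI.10, VII.5]{La}). Hence $L(s,\Pi,r)$ is rational, has no poles off $\re s=0,1$, and satisfies the functional equation with sign $\prod_v\epsilon(\frac12,r_v)=\prod_v\epsilon_v(\Pi)$ \cite[\S9]{De}.

(b) The local Jacquet--Langlands correspondence preserves twisted $L$- and $\epsilon$-factors, and changes the sign of the character on regular elliptic elements \cite{JL,Ba}. The global transfer exists as soon as all local transfers do. Multiplicity one and strong multiplicity one hold for quaternion algebras \cite{JL,BR}.

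(c) Cusp forms have compact support modulo the center and the rational points \cite{Ha}.

Fix a nontrivial character $\psi$ of $\A/k$ and a linear form $t:E\to k$ which is nonzero on each factor of $E$. Then $t(xy)$ is nondegenerate; it replaces the trace form, which may be degenerate. Put $\psi_E=\psi\circ t$.

Additive Haar measures are self-dual for $\psi$ over $k$ and for $\psi_E$ over $E$. On a quaternion algebra we use the pairing $\tr(x\bar y)$. The local multiplicative measures on a field and on a quaternion algebra are
\[
d^\times u=\zeta(1)\,|u|^{-1}du,\qquad d^\times x=\zeta(1)\,|\Nr x|^{-2}dx,
\]
where $\zeta$ is the local zeta factor and $\Nr$ the reduced norm. Adelic measures are products. On the quotients by the center they are the Tamagawa measures. In $GSp_{2n}$, and in particular in $GL_2$, write
\[
m(a)=\begin{pmatrix}a&\\&{}^ta^{-1}\end{pmatrix},\quad n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\quad
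\bar n(b)={}^tn(b),\quad d(\nu)=\begin{pmatrix}1&\\&\nu\end{pmatrix}.
\]
In $GL_2$ let $a(y)=\diag(y,1)$ and $N=\{n(b)\}$. The measure on $GL_2$ is $dg_1\,d^\times\nu$ at $g_1d(\nu)$, where $dg_1=|a|^{-3}\,da\,db\,db'$ at $g_1=n(b)m(a)\bar n(b')$. We use the same formula, with $\nu\in\mathbb G_{m/k}$, on the $k$-group
\[
\bG=\{g\in GL_2(E):\det g\in k^\times\}.
\]

Choose a basis $e_1=1,e_2,e_3$ of $E$, with dual basis $e_i^*$ for $t$. On row vectors $E^2$ we have the symplectic form $t(x_1y_2-x_2y_1)$, with symplectic basis $(e_i,0),(0,e_i^*)$. This embeds $\bG$ in $G=GSp_6$. Let $Z\simeq\mathbb G_m$ be the center of $G$, let $P$ be the stabilizer of $0\times E$, and let $U=\{n(b)\}$ be its unipotent radical. Let $w_i$ be $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the $i$-th hyperbolic plane, and put $w_0=w_1w_2w_3$, $\delta=w_1$. Thus
\[
L_0:=(0\times E)\delta=k\times\ker t .
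\]
Call $v$ \emph{good} if $\psi_v$ has conductor $\cO_v$, both bases are $\cO_v$-bases of the maximal order $\cO_{E,v}$, and $\Pi$ and the separable factors of $E$ are unramified at $v$. When $B$ is present we also require $B_v$ to be split. Almost all places are good.

Let $I(s)$ be the space of smooth functions on $G(\A)$ with
\[
\Phi(d(\nu)n(b)m(a)g)=|\nu|^{-3s-3}|\det a|^{2s+2}\,\Phi(g).
\]
Sections $\Phi_s$ are holomorphic and fixed by an open subgroup independent of $s$. The local spherical section is $\Phi^0_s$. The series $\cE(g,\Phi_s)=\sum_{P(k)\bs G(k)}\Phi_s(\gamma g)$ converges for $\re s\gg0$ and continues meromorphically \cite{BL}. For $f\in\Pi$ put
\[
Z(s,f,\Phi)=\int_{Z(\A)\bG(k)\bs\bG(\A)}\cE(g,\Phi_s)f(g)\,dg .
\]
By (c) this is a finite sum. Let $N_0=\{n(b):b\in\ker t\}\subset\bG$.

\begin{lem}\label{orbit}
The Lagrangians of $E^2$ which contain no nonzero $E$-submodule form the $\bG(k)$-orbit of $L_0$. The stabilizer of $L_0$ is $\{\diag(a,d):a,d\in k^\times\}N_0(k)$. The same holds over $k_v$, and there the orbit is open.
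\end{lem}

\begin{proof}
Neither $k$ nor $\ker t$ contains a nonzero ideal, so $L_0$ has the stated property. Let $L$ be another such Lagrangian. The determinant maps $\bigwedge^2L$ into the plane $\ker t$, so it vanishes on some plane $Y\subset L$. Since $E$ is a product of fields, $SL_2(E)$ moves $Y$ into $0\times E$. Then $Y=\{(0,y):t(ay)=0\}$ for some $a\neq0$. It contains the annihilator of $a$, so $a$ is a unit, and we may assume $a=1$. Now $L\subset Y^\perp=k\times E$ and $L\ne0\times E$. So $L$ contains some $(1,b)$, and $Ln(-b)=L_0$.

For $L_0$ the plane $Y$ is unique, and it generates $0\times E$. So an element of the stabilizer is upper triangular, and its lower right entry preserves $\ker t$, hence lies in $k^\times$. The description of the stabilizer follows. Finally, containing a nonzero submodule is a closed condition, because each $\mathbb P^1(E_w)$ is compact.
\end{proof}

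\begin{prop}\label{unfold}
Suppose that $\Phi_s$ and the $\psi_E^{-1}$-Whittaker function $W$ of $f$ are factorizable. For $\re s\gg0$,
\[
Z(s,f,\Phi)=\prod_vZ_v(s,W_v,\Phi_v),\qquad Z_v(s,W_v,\Phi_v)=\int_{ZN_0\bs\bG(k_v)}\Phi_{s,v}(\delta g)W_v(g)\,dg .
\]
\end{prop}

\begin{proof}
Unfold along the orbits of $\bG(k)$ on Lagrangians. Suppose $L$ contains a nonzero submodule. Then, for some factor $K$ of $E$, it contains a unique $K$-line $M\subset K^2$. The unipotent subgroup of $SL_2(K)$ fixing $M$ acts trivially on $M^\perp\supset L$ and is normalized by the stabilizer of $L$. So this orbit contributes zero, by cuspidality. For the orbit of $L_0$, use Lemma \ref{orbit} and
$\int_{N_0(k)\bs N_0(\A)}f(ng)\,dn=\sum_{y\in k^\times}W(a(y)g)$.
\end{proof}

\section{The local integrals}

In this section we fix $v$ and drop it from the notation. Let $\varpi$ be a uniformizer of $k$ and $q$ the order of its residue field. Modulo $Z$ and $\bG\cap GL_2(\cO_E)$, each element of $\bG$ has the form
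\begin{equation}\label{iwa}
g=n(b)\diag(a,d),\qquad a\in(\cO_E\setminus\varpi\cO_E)\cap E^\times,\quad ad=\varpi^{-m}.
\end{equation}
Here $m\in\mathbb Z$, and $a$ is taken modulo units. Put $y=a/d=a^2\varpi^m$. The Haar measure carries the weight $|y|_E^{-1}$.

We have $\Phi_s^0(\delta g)=(|\det g|^{3/2}/\|\ell g\|)^{2s+2}$. Here $\ell\in\bigwedge^3E^2$ is the Pl\"ucker vector of $L_0$, and $\det g\in k^\times$ is the determinant over $E$. Explicitly
\[
\ell g=\pm(a,bd)\wedge(0,e_2^*d)\wedge(0,e_3^*d).
\]
The linear form $x\mapsto x\wedge e_2^*d\wedge e_3^*d$ on $E$ is $N_{E/k}(d)\,t(x/d)$. So if $v$ is good, then $\|\ell g\|=|d|_E\max(\|a\|\,\|d^{-1}\|,|t(b)|)$, and
\begin{equation}\label{sph}
\Phi_s^0(\delta g)=|y|_E^{s+1}\max(q^{-m},|t(b)|)^{-2s-2}.
\end{equation}
At any place the same formula holds up to bounded factors.

\begin{prop}\label{conv}
$Z(s,W,\Phi)$ converges absolutely for $\re s>-\frac12$, and $Z(0,W,\Phi)\ne0$ for some $W$ and $\Phi$.
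\end{prop}

\begin{proof}
By temperedness, $W$ is $O(|y|_E^{1/2-\varepsilon})$ and vanishes unless $y$ is bounded. So $m$ is bounded below. Put $\sigma=\re s$ and integrate \eqref{sph} over $t(b)$. We obtain the majorant
\[
\sum_{a,m}\big(|a|_E^2q^{-3m}\big)^{\sigma+1/2-\varepsilon}q^{m(2\sigma+1)}<\infty .
\]
For the second claim, take $W$ whose Kirillov function is the characteristic function of a small neighborhood of $1$. Let $\cK\subset\bG$ be a compact open subgroup fixing $W$. By Lemma \ref{orbit}, there is a section supported on $P\delta\cK$ and equal to $1$ on $\delta\cK$. Its zeta integral is positive.
\end{proof}

\begin{prop}\label{unr}
If $v$ is good and $W^0$ is spherical with $W^0(1)=1$, then
\[
Z(s,W^0,\Phi^0)=\frac{L(s+\frac12,r_v)}{\zeta_E(2)\,\zeta_k(2s+2)\,\zeta_k(4s+2)}.
\]
\end{prop}

\begin{proof}
Put $X=q^{-s-1/2}$. An unramified twist makes the central character trivial, and at most replaces $X$ by $-X$ on both sides. So let $z_w^{\pm1}$ be the Satake parameters of $\Pi_w$. Put
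\[
\cD_wh=\frac{h(z_w)}{1-z_w^{-2}}+\frac{h(z_w^{-1})}{1-z_w^{2}},\qquad\cD=\prod_w\cD_w .
\]
The operator $\cD_w$ is linear over functions symmetric under $z_w\mapsto z_w^{-1}$. It satisfies $\cD_w1=1$, $\cD_wz_w^{-1}=0$ and $\cD_wz_w^{-n-2}=-\cD_wz_w^{n}$. For integral $y$ we have $W^0(a(y))=|y|_E^{1/2}\,\cD\prod z_w^{\ord_wy}$. Also
\[
\int_k\max(q^{-m},|x|)^{-2s-2}\psi(-x)\,dx=\zeta_k(2s+2)^{-1}\sum_{0\le j\le m}X^{-2j},
\]
and $\vol SL_2(\cO_E)=\zeta_E(2)^{-1}$. Let $\mathsf e_w,\mathsf f_w$ be the ramification index and residue degree of $E_w/k$, and put $\beta=\prod z_w^{\mathsf e_w}$. Summing over $a$ and $m$ gives $Z=\zeta_E(2)^{-1}\zeta_k(2s+2)^{-1}\Sigma$, where
\begin{align*}
\Sigma&=\cD\Big[\frac{1-\beta^2X^6}{\prod_w(1-z_w^2X^{2\mathsf f_w})}\sum_{m\ge0}\beta^m(X^m+X^{m+2}+\dots+X^{3m})\Big]\\
&=\cD\Big[\frac{1+\beta X^3}{(1-\beta X)\prod_w(1-z_w^2X^{2\mathsf f_w})}\Big].
\end{align*}
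We must show that $\Sigma=(1-X^4)L(s+\frac12,r_v)$. This is an identity of rational functions which depends only on the numbers $\mathsf e_w,\mathsf f_w$. The computation above is equally valid over a $p$-adic field. So for unramified \'etale $E$ the identity is \cite[Theorem 3.1]{PSR}. Two cases remain.

Let $E=k^{1/3}$, so that $\beta=z^3$. Then
\[
\Sigma=\cD\,\frac{1-zX+z^2X^2}{(1-zX)(1-z^3X)} .
\]
Hence $\Sigma/L(s+\frac12,r_v)$ is $\cD$ applied to $(1-zX+z^2X^2)(1-z^{-1}X)(1-z^{-3}X)$, that is, to
\[
1-(z+z^{-1}+z^{-3})(X+X^3)+(z^2+1+z^{-2}+z^{-4})X^2+z^{-2}X^4 .
\]
The result is $1-X^4$.

Let $E=k\times k^{1/2}$. Write $z=z_1$, $x=z_2^2$ and $\tau=z+z^{-1}$, so that $\beta=zx$. We have
\[
\cD_1\big[(1+zxX^3)(1-z^{-1}xX)(1-z^{-2}X^2)\big]=(1+X^2)(1-x^2X^4),
\]
and therefore
\[
\Sigma=\frac{1+X^2}{(1-z^2X^2)(1-z^{-2}X^2)}\;\cD_2\,\frac{1+xX^2}{1-\tau xX+x^2X^2}.
\]
Finally
\[
\cD_2\big[(1+xX^2)(1-\tau x^{-1}X+x^{-2}X^2)\big]=(1-X^2)(1+zX)(1+z^{-1}X).
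\]
Thus $\Sigma=(1-X^4)\prod_{\pm}\prod_{j=-1}^1(1-z^{\pm1}x^jX)^{-1}$, as required.
\end{proof}

\section{The Weil representation and the Shimizu lifting}

Let $D$ be a quaternion algebra over a local field $K$, with additive character $\psi$, and let $H=(D^\times\times D^\times)/\mathbb G_m$. For $x\in D^n$ let $Q(x)$ be the quadratic form $\Nr(\sum\xi_ix_i)$. Pair a symmetric matrix $b$ with a form $T=\sum_{i\le j}T_{ij}\xi_i\xi_j$ by $\langle b,T\rangle=\sum_{i\le j}b_{ij}T_{ij}$. For $n=1,3$, the group $GSp_{2n}\times H$ acts on the Schwartz space $S(D^n\times K^\times)$ by
\begin{equation}\label{weil}
\begin{aligned}
\omega(m(a))\ph(x,u)&=|\det a|^2\ph(xa,u),\qquad \omega(d(\nu))\ph(x,u)=|\nu|^{-n}\ph(x,u/\nu),\\
\omega(n(b))\ph(x,u)&=\psi(u\langle b,Q(x)\rangle)\,\ph(x,u),\\
\omega(w_i)\ph(x,u)&=\epsilon(D)|u|^2\int_D\ph(x_1,\dots,y_i,\dots,x_n,u)\,\psi(u\tr(x_i\bar y_i))\,dy_i,\\
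\omega(h_1,h_2)\ph(x,u)&=\ph(h_1^{-1}xh_2,\Nr(h_1h_2^{-1})u).
\end{aligned}
\end{equation}
The Appendix shows that this is a representation in every characteristic. A scalar $z\in GSp_{2n}$ acts as $(z^{-1},1)\in H$. For split $D$ let $\ph^0$ be the characteristic function of $M_2(\cO)^n\times\cO^\times$. Over a global field $K$, the kernel
\[
\theta(g,h;\ph)=\sum_{x\in D^n,\ u\in K^\times}\omega(g,h)\ph(x,u)
\]
is left invariant under rational points, by Poisson summation.

In the rest of this section $n=1$, and we write $\Psi$ for an element of $\Omega=S(D\times K^\times)$. The results are those of Shimizu \cite{Sh} and Waldspurger \cite{Wa} in characteristic zero. We give proofs that do not use the splitting $D=K\oplus D^{\tr=0}$, which fails for $p=2$.

Let $K$ be local. Put $\Psi_y(x)=\Psi(x,y/\Nr x)$, a function of compact support on $D^\times$. For a matrix coefficient $\phi$ of an irreducible representation $\tau$ of $D^\times$, put
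\[
W_{\Psi,\phi}(g)=\int_{D^\times}(\omega(g)\Psi)_1(x)\,\phi(x^{-1})\,d^\times x .
\]
If $\omega_\tau$ is the central character of $\tau$, then
\begin{equation}\label{kir}
W_{\Psi,\phi}(a(y))=\omega_\tau(y)|y|\int_{D^\times}\Psi_y(x)\phi(x^{-1})\,d^\times x .
\end{equation}

\begin{lem}\label{whit}
Suppose that $D$ is a division algebra or that $\tau$ is generic. Then $W_{\Psi,\phi}$ lies in the $\psi$-Whittaker model of the transfer of $\tau$ to $GL_2(K)$.
\end{lem}

\begin{proof}
The Mellin transform of \eqref{kir} against $\chi(y)|y|^{s-1/2}$ is
\[
\int_{K^\times}\omega_\tau\chi(u)|u|^{s+1/2}\int_{D^\times}\Psi(\bar x,u)\,\phi(x)\chi(\Nr x)|\Nr x|^{s+1/2}\,d^\times x\,d^\times u .
\]
This is a finite sum of Godement--Jacquet integrals \cite{GJ,JL}, so it is a multiple of $L(s,\tau\otimes\chi)$ by a polynomial in $q^{\pm s}$. Hence \eqref{kir} lies in the Kirillov space of the transfer. The resulting map from $\Omega$ to that space commutes with the Borel subgroup. It commutes with $w_1$ by the Godement--Jacquet functional equation, in which the sign $\epsilon(D)$ is supplied by \eqref{weil}.
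\end{proof}

Let $\pi$ be an irreducible tempered representation of $GL_2(K)$, realized in its Whittaker model $\cW(\pi,\psi^{-1})$. Let $\sigma$ be its transfer to $D^\times$, possibly zero. The pairing
\[
(W,W')=\int_{K^\times}W(a(y))W'(a(y))\,|y|^{-1}dy
\]
between $\cW(\pi,\psi^{-1})$ and $\cW(\pi^\vee,\psi)$ is invariant and nondegenerate. Define $\theta(\Psi,W)\in\sigma\otimes\sigma^\vee$ by
\[
\langle\theta(\Psi,W),f'\otimes f\rangle=(W,W_{\Psi,\phi}),\qquad\phi(x)=\langle f,\sigma^\vee(x)f'\rangle .
\]
This is a surjective $H$-map from the coinvariants $\Theta=(\Omega\otimes\pi)_{GL_2}$ to $\sigma\otimes\sigma^\vee$. Write $\tr$ also for the contraction $\sigma\otimes\sigma^\vee\to\C$. By \eqref{kir},
\begin{equation}\label{trth}
\tr\theta(\Psi,W)=\int_{K^\times}W(a(y))\,\omega_\pi(y)^{-1}\tr\sigma(\Psi_y)\,dy .
\end{equation}

\begin{lem}\label{quot}
Let $\tau,\tau'$ be irreducible. The space of $H$-maps $\Theta\to\tau\otimes\tau'$ has dimension at most one. If it is nonzero, then $\tau'=\tau^\vee$, and $W_{\Psi,\phi}\in\cW(\pi^\vee,\psi)$ for all coefficients $\phi$ of $\tau^\vee$.
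\end{lem}

\begin{proof}
Such a map amounts to an equivariant map $\Omega\to\pi^\vee\otimes\tau\otimes\tau'$. The latter is determined by its composite with the Whittaker functional of $\pi^\vee$. The composite factors through $\Omega_{N,\psi}$, which $\Psi\mapsto\Psi_1$ identifies with the regular representation $S(D^\times)$. The only equivariant maps from $S(D^\times)$ to irreducible representations are given by integration against matrix coefficients.
\end{proof}

\begin{prop}\label{trace}
For all $\Psi$ and $W$,
\[
\tr\theta(\Psi,W)=\int_{N\bs GL_2(K)}\omega(g)\Psi(1,1)\,W(g)\,dg .
\]
\end{prop}

\begin{proof}
Call the right side $\mathcal T(\Psi,W)$. We have
\[
\omega(\diag(a,d))\Psi(x,u)=|a/d|\,\Psi(ax,u/ad).
\]
So the integral converges, and it defines a linear form on $\Theta$. Moreover, for split $D$ and $h\in SL_2(K)$,
\begin{equation}\label{decay}
\mathcal T(\omega(1,h)\Psi,W)=O(\|h\|^{-1+\varepsilon}).
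\end{equation}

\emph{Step 1: $\mathcal T$ factors through $\theta$.} If $D$ is a division algebra, then $\Theta$ is semisimple, and $\theta$ is an isomorphism by Lemmas \ref{whit} and \ref{quot}. If $D=M_2(K)$, write matrices as pairs of columns and put
\[
\widehat\Psi((x_1,y),u)=|u|\int_{K^2}\Psi((x_1,x_2),u)\,\psi(u\det(y,x_2))\,dx_2 .
\]
In this model $g\in GL_2$, $(h,1)\in H$ and $(1,n(b))\in H$ send $\widehat\Psi(z,u)$ respectively to
\begin{equation}\label{mixed}
\widehat\Psi(zg,u/\det g),\qquad\widehat\Psi(h^{-1}z,u\det h),\qquad\psi(bu\det z)\,\widehat\Psi(z,u).
\end{equation}
So the $\psi$-twisted Jacquet module of $\Omega$ for $(1,N)$ is $S(GL_2(K))$, and that of $\Theta$ is irreducible under the first factor of $H$. By exactness, that of $\ker\theta$ is zero. Hence $(1,N)$, and with it $(1,SL_2)$, acts trivially on $\ker\theta$. By \eqref{decay}, $\mathcal T$ vanishes on $\ker\theta$.

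Since $\mathcal T$ is invariant under the diagonal $D^\times$, it follows that $\mathcal T=\kappa\cdot\tr\theta$ for a constant $\kappa$. If $\sigma=0$ we are done.

\emph{Step 2: $\kappa=1$ for split $D$.} Choose $W$ with $W(1)=1$. Take $l\gg n\gg0$, let $J=1+\fp^n$, and let $\mathfrak a$ be the annihilator of $\fp^n$ under $\psi$. The matrices with $x_{11},x_{22}\in J$, $x_{12}\in\mathfrak a$, $x_{21}\in\fp^l$ form a group $\cK$, of additive volume $\vol(\fp^n)\vol(\fp^l)$, and $\psi(x_{12})$ is a character of it. The Kirillov model shows that this character and its inverse each occur exactly once in $\pi$. Indeed, the upper triangular part of $\cK$ forces the vector to be a multiple of $1_J$, and $1_J$ is fixed by $\bar n(\fp^l)$ for large $l$. For $\Psi(x,u)=\psi(x_{12})1_{\cK}(x)1_J(u)$, formula \eqref{trth} gives
\[
\tr\theta(\Psi,W)=\zeta(1)\vol(\fp^n)^2\vol(\fp^l).
\]
Now $\Psi(x,1)=\ph_1(x_{11},x_{22})\ph_2(x_{12},x_{21})$, and $SL_2$ acts on the two hyperbolic planes separately. For $b\neq0$,
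\[
\omega(\bar n(b))\ph_2(0)=|b|^{-1}\int_{\fp^l}\int_{\mathfrak a}\psi\big(x_{12}(1-x_{21}/b)\big)\,dx_{12}\,dx_{21}=1_{\fp^l}(b).
\]
As $\ph_1$ is fixed by $\bar n(\fp^l)$, we get $\omega(m(a)\bar n(b)d(\nu))\Psi(1,1)=1_J(a)1_{\fp^l}(b)1_J(\nu)$. So $\mathcal T(\Psi,W)$ has the same value.

\emph{Step 3: $\kappa=1$ for nonsplit $D$.} Take $\Psi$ supported where $x$ is invertible and regular semisimple. We can arrange $\tr\theta(\Psi,W)\neq0$, since such $x$ are dense. The map $x\mapsto(\tr x,\Nr x)$ is a submersion there. So there is a similar function $\Psi'$ for $M_2(K)$ such that $\Psi(x,u)\,dx$ and $\Psi'(x,u)\,dx$ have the same direct image for every $u$. By \eqref{trth} and (b), $\tr\theta(\Psi,W)=-\tr\theta(\Psi',W)$. On the big cell, with $u=1/ad$,
\[
\omega(\diag(a,d)w_1n(b))\Psi(1,1)=\epsilon(D)\,|a/d|\,|u|^2\int_D\Psi(x,u)\,\psi\big(u(a\tr x+b\Nr x)\big)\,dx .
\]
Hence also $\mathcal T(\Psi,W)=-\mathcal T(\Psi',W)$, and Step 2 applies.
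\end{proof}

Now let $K$ be global and $\pi$ unitary cuspidal. Let $f\in\pi$ have $\psi^{-1}$-Whittaker function $\prod W_w$, let $\Psi=\otimes\Psi_w$, and put
\[
\theta(\Psi,f)(h)=\int_{GL_2(K)\bs GL_2(\A_K)}\theta(g,h;\Psi)f(g)\,dg .
\]
Let $S$ be a finite set of places outside which all data are unramified and normalized. For $w\notin S$ let $\xi_w^0\in\pi_w\otimes\pi_w^\vee$ be the spherical vector with $\tr\xi^0_w=1$.

\begin{prop}\label{shim}
If $\pi^D=0$, then $\theta(\Psi,f)=0$. Otherwise $\theta(\Psi,f)$ lies in $\pi^D\otimes\pi^{D\vee}$, and
\[
\theta(\Psi,f)=\frac{2L^S(1,\pi,\Ad)}{\zeta_K^S(2)^2}\ \bigotimes_{w\in S}\theta(\Psi_w,W_w)\otimes\bigotimes_{w\notin S}\xi_w^0 .
\]
For $w\notin S$ we have $\theta(\ph^0,W^0)=L(1,\pi_w,\Ad)\,\zeta_w(2)^{-2}\,\xi^0_w$.
\end{prop}

\begin{proof}
If $D$ is split, then $\theta(\Psi,f)$ is cuspidal. Indeed, by Poisson summation and \eqref{mixed}, its constant term along $(1,N)$ involves only singular $z$. The stabilizer in $GL_2$ of such a pair $(z,u)$ is $SL_2$ or a conjugate of $N$, so each orbit contributes zero. The other factor is symmetric.

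Thus in all cases $\theta(\Psi,f)$ is a finite sum of components in irreducible automorphic representations $\tau\otimes\tau'$. Consider a nonzero component. By Lemma \ref{quot}, $\tau'=\tau^\vee$. No $\tau_w$ with $w\notin S$ is an unramified character: for $\Psi=\ph^0$ the function \eqref{kir} would not tend to $0$ with $y$, whereas tempered Whittaker functions do. So $\tau_w\simeq\pi_w$ for almost all $w$, by Lemma \ref{whit}, and $\tau=\pi^D$ by (b).

We need the Rankin--Selberg formula
\begin{equation}\label{RS}
\langle f,f^*\rangle=\frac{2L^S(1,\pi,\Ad)}{\zeta_K^S(2)}\prod_{w\in S}(W_w,W^*_w),
\end{equation}
for $f^*\in\pi^\vee$ whose $\psi$-Whittaker function $\prod W_w^*$ is normalized spherical outside $S$. We recall how its constant arises. Let $\rho$ be the spherical function with $\rho(n(b)\diag(a,d))=|a/d|$, and put $\gamma_w=\int\rho_w(\bar n(b))\,db$. The Eisenstein series of $\rho^s$ has residue $\frac12\zeta_K^S(2)^{-1}\operatorname{Res}_{s=1}\zeta^S_K(s)\prod_S\gamma_w$ at $s=1$. Its integral against $ff^*$ is an Euler product. The factor at $w\in S$ equals $\gamma_w(W_w,W_w^*)$ at $s=1$, and the factor at $w\notin S$ is $\zeta_w(s)L(s,\pi_w,\Ad)/\zeta_w(2)\zeta_w(2s)$. Taking residues gives \eqref{RS}.

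Let $f_1\in\pi^{D\vee}$ and $f_2\in\pi^D$ be factorizable and spherical outside $S$. Exchanging the integrations gives $\langle\theta(\Psi,f),f_1\otimes f_2\rangle=\langle f,\theta'\rangle$, where
\[
\theta'(g)=\int_{H(K)\bs H(\A_K)}\theta(g,h;\Psi)f_1(h_1)f_2(h_2)\,dh .
\]
The pairs $(x,u)$ with $u\Nr x=1$ form the $H(K)$-orbit of $(1,1)$, whose stabilizer is the diagonal. So the $\psi$-Whittaker function of $\theta'$ is $\prod_wW_{\Psi_w,\phi_w}$, where $\phi(x)=\langle f_2,\pi^{D\vee}(x)f_1\rangle$. By Lemma \ref{whit} it is also the Whittaker function of a form in $\pi^\vee$. The difference between $\theta'$ and that form is left invariant under $N(\A_K)$, hence under $SL_2(\A_K)$, so it is orthogonal to $f$. Now apply \eqref{RS}. For $w\notin S$ and $\phi_w(1)=1$ we have $W_{\ph^0,\phi_w}(1)=\vol GL_2(\cO_w)=\zeta_w(2)^{-1}$, which gives the formula. The last assertion follows because normalized spherical Whittaker functions pair to $L(1,\pi_w,\Ad)/\zeta_w(2)$.
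\end{proof}

\section{The Siegel--Weil formula}

We now take $K=k$, $D=B$ and $n=3$. Locally and globally, the formula
\[
[\ph](g)=\int\omega(g)\ph(0,u)\,d^\times u
\]
defines a $G$-map to $I(0)$.

A ternary form $T$ is \emph{regular} if its conic is smooth, that is, if its half-discriminant $\Delta(T)$ is nonzero. Its even Clifford algebra $C^+(T)$ is then a quaternion algebra, and it determines $T$ up to similarity \cite[Chapters 5, 6]{Vo}. Let $Y_T$ be the fiber over $T$ of $(x,u)\mapsto uQ(x)$. For regular $T$ this map is smooth along $Y_T$, since the $x_i$ are linearly independent and $\tr(x\bar y)$ is nondegenerate. Over $k_v$, the direct image of $\ph(x,u)|u|^6\,dx\,d^\times u$ therefore has a locally constant density $O_T(\ph)$ on the regular set.

\begin{lem}\label{torsor}
For regular $T$, the variety $Y_T$ is an $H$-torsor. It has a rational point if and only if $C^+(T)\simeq B$. If $(x,u)\in Y_T(k)$, then
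\[
\int_{H(\A)}\omega(h)\ph(x,u)\,dh=\prod_vO_T(\ph_v).
\]
\end{lem}

\begin{proof}
Write $x(\xi)=\sum\xi_ix_i$. A point of $Y_T$, over any commutative $k$-algebra, gives an isomorphism $\iota:C^+(T)\to B$ by $\iota(\xi\xi')=u\,\overline{x(\xi)}\,x(\xi')$. Fix $\xi_0$ with $T(\xi_0)\ne0$, and put $x_0=x(\xi_0)$. Then $(x,u)\mapsto(\iota,x_0)$ is an isomorphism from $Y_T$ onto $\operatorname{Isom}(C^+(T),B)\times B^\times$. Its inverse is
\[
x(\xi)=x_0\,\iota(\xi_0\xi)/T(\xi_0),\qquad u=T(\xi_0)/\Nr x_0 .
\]
The element $(h_1,h_2)$ conjugates $\iota$ by $h_2$ and sends $x_0$ to $h_1x_0h_2^{-1}$. The first two claims follow from the Skolem--Noether theorem. The form $u^5\,dx\,du/dT$ on $Y_T$ is rational and $H$-invariant, so it corresponds to a gauge form on $H$. Both local measures carry the factor $\zeta_v(1)$, and the last claim follows from the product formula.
\end{proof}

The next two lemmas are local. The stabilization in the first goes back to Karel \cite{Ka}, and the interpolation in the second is that used in \cite{Ku}. Put $\psi_T(n(b))=\psi(\langle b,T\rangle)$.

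\begin{lem}\label{Lam}
Let $T$ be regular.

(i) The integral of $\Phi_s(w_0n)\psi_T(n)^{-1}$ over a large compact open subgroup of $U$ is independent of that subgroup, uniformly in $s$. Its value $\Lambda_T(\Phi_s)$ is therefore holomorphic in $s$.

(ii) For each $s$, $\Lambda_T$ spans the space of $(U,\psi_T)$-equivariant linear forms on $I_v(s)$.

(iii) $\Lambda_T([\ph])=\epsilon(B)\,O_T(\ph)$.

(iv) If $\Phi\in I_v(0)$ is killed by $\Lambda_T$ for all regular $T$, then $\Phi=0$.
\end{lem}

\begin{proof}
A Lagrangian outside the big cell projects, in the first three coordinates, into the kernel of a primitive column vector $\lambda$. It is then fixed by $n(b)$ for $b=z\lambda\,{}^t\lambda$ and for $b=\lambda\,{}^t\mu+\mu\,{}^t\lambda$. These matrices pair with $T$ to give $zT(\lambda)$ and the polar form $T(\lambda,\mu)$. As the conic is smooth, these do not both vanish identically. By compactness in $\lambda$, there is a compact open $U_1\subset U$ such that every Lagrangian outside the big cell is fixed by an element of $U_1$ on which $\psi_T\ne1$.

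Consequently the average of the right translates of $\Phi_s$ over $U_1$, against $\psi_T^{-1}$, vanishes off the big cell. Being smooth, it is supported in a compact subset of that cell, independent of $s$. This gives (i), and reduces (ii) to the uniqueness of Haar measure on $U$.

By \eqref{weil}, $[\ph](w_0n(b))$ is $\epsilon(B)$ times the Fourier transform of the direct image which defines $O_T(\ph)$. This gives (iii). Finally, $I_v(0)$ is unitary, and
\begin{equation}\label{unit}
\int_{G(\cO)}\Phi\overline{\Phi'}\,dg=\text{(a positive constant)}\cdot\int_U\Phi(w_0n)\overline{\Phi'(w_0n)}\,dn .
\end{equation}
By (i), the $L^2$ Fourier transform of $\Phi(w_0n)$ equals $\Lambda_T(\Phi)$ almost everywhere. This gives (iv).
\end{proof}

\begin{lem}\label{dens}
Let $\psi$ have conductor $\cO$. Let $k'$ be an unramified quadratic algebra, with sign $\chi=1$ if it is split and $\chi=-1$ if not. For $T=N_{k'/k}\perp\langle a\rangle$ with $0\ne a\in\cO$,
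\[
\Lambda_T(\Phi_s^0)=(1-q^{-2s-2})(1-q^{-4s-2})\sum_{j=0}^{\ord a}(\chi q^{-2s})^j .
\]
In particular, the sum is $1$ for every integral $T$ with $\Delta(T)$ a unit.
\end{lem}

\begin{proof}
Both sides are polynomials in $q^{\pm2s}$, so we may take $2s+2=n$ to be a large integer. We have
\[
\Phi_s^0(w_0n(b))=[\cO^3+\cO^3b:\cO^3]^{-n}=\Big(\int_{\cO^3\times\cO^3}\psi(xb\,{}^ty)\,dx\,dy\Big)^n .
\]
So $\Lambda_T(\Phi^0_s)$ is the density of representations of $T$ by the sum of $n$ integral hyperbolic planes. By Hensel's lemma and Witt's theorem over the residue field, the density for $N_{k'/k}$ is
\[
q^{3-4n}\,|O^+_{2n}(\mathbb F_q)|/|O^\chi_{2n-2}(\mathbb F_q)|=(1-q^{-n})(1+\chi q^{1-n}).
\]
The third vector lies in the orthogonal complement, which is unimodular of rank $2n-2$ and sign $\chi$. It contributes
\[
\int_k(\chi q^{1-n})^{\max(0,-\ord b)}\psi(-ab)\,db=(1-\chi q^{1-n})\sum_{j=0}^{\ord a}(\chi q^{2-n})^j .
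\]
This proves the formula. An integral $T$ with $\Delta(T)$ a unit splits off a unimodular binary form, so it has the stated shape with $a$ a unit.
\end{proof}

We return to the global field.

\begin{thm}\label{SW}
Let $\ph=\otimes\ph_v$, and let $\Phi_s=\otimes\Phi_{s,v}$ satisfy $\Phi_{0,v}=[\ph_v]$. Let $v_0$ be a good place at which the data are $\ph^0$ and $\Phi_s^0$. There is a function $\ph^\flat_{v_0}$ with $[\ph^\flat_{v_0}]=\Phi_0^0$ such that, for $\ph^\flat=\ph^\flat_{v_0}\otimes\bigotimes_{v\ne v_0}\ph_v$, the following hold. For each $g$, the function $\theta(g,\cdot\,;\ph^\flat)$ has compact support on $H(k)\bs H(\A)$. The series $\cE(g,\Phi_s)$ is holomorphic at $s=0$, and
\[
\cE(g,\Phi_s)\big|_{s=0}=\int_{H(k)\bs H(\A)}\theta(g,h;\ph^\flat)\,dh .
\]
\end{thm}

\begin{proof}
Let $\ph'_{v_0}$ be the restriction of $\ph^0$ to the set where $\Delta(Q(x))$ is a unit. By Lemmas \ref{Lam} and \ref{dens}, $O_T(\ph'_{v_0})$ is a positive multiple of the characteristic function of the integral $T$ with $\Delta(T)$ a unit. Its Fourier transform $[\ph'_{v_0}](w_0n(b))$ has compact support, so $[\ph'_{v_0}]$ is supported in the big cell. Extend it to the section $\Phi'_{s,v_0}$ supported in that cell whose restriction to $w_0U$ does not depend on $s$. Let $\ph'$ and $\Phi'_s$ be the global data with these components at $v_0$.

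We first prove the three assertions for $\ph'$ and $\Phi'_s$. Since $G(k)$ is dense in $G(k_{v_0})$, we may assume $g_{v_0}=1$. After translating the other components we may assume $g=1$. For $n\in U(\A)$, only the big cell contributes to $\cE(n,\Phi'_s)$. So the Fourier expansion along $U$ reads
\[
\cE(1,\Phi'_s)=\sum_T\prod_v\Lambda_T(\Phi'_{s,v}).
\]
Here $T$ runs over a finite set independent of $s$, by smoothness. Only regular $T$ occur, because of the factor at $v_0$. By Lemmas \ref{Lam} and \ref{dens}, each product converges and is holomorphic for $\re s>-\frac14$. Its value at $0$ is $\prod_vO_T(\ph'_v)$, since $\prod_v\epsilon(B_v)=1$. This vanishes unless $C^+(T)$ is isomorphic to $B$ at every place, hence globally.

Likewise $\theta(1,h;\ph')$ is the sum of $\omega(h)\ph'(x,u)$ over $Y_T(k)$, for finitely many regular $T$. By Lemma \ref{torsor} it has compact support modulo $H(k)$, and its integral is the same sum of products.

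Now average over $G(\cO_{v_0})$. The average of $\Phi'_{s,v_0}$ is $\kappa(s)\Phi_s^0$ with $\kappa$ entire. By \eqref{unit} and Lemma \ref{dens}, $\kappa(0)$ is a positive multiple of $\int O_T(\ph'_{v_0})\Lambda_T(\Phi_0^0)\,dT>0$. Take for $\ph^\flat_{v_0}$ the average of $\ph'_{v_0}$ divided by $\kappa(0)$.
\end{proof}

\section{The central value formula}

Identify $B^3$ with $B_E=B\otimes E$ by the basis $e_i$. For $b\in E$ we have $\langle(t(be_ie_j)),Q(x)\rangle=t(b\Nr x)$. Also $\prod_{w|v}\epsilon(B\otimes E_w)=\epsilon(B_v)^3$, because restriction multiplies the invariant by the degree, for inseparable extensions as well. So restriction of functions
\[
S(B_{E_v}\times E_v^\times)\to S(B_{E_v}\times k_v^\times)
\]
intertwines the actions of $\bG(k_v)\times H(k_v)$ given by \eqref{weil} for $n=1$ over $E_v$ and for $n=3$ over $k_v$. We apply \S3 to each factor of $E$ and take tensor products.

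Given $\ph\in S(B_{E_v}\times k_v^\times)$ and $W$, choose a compact open $J\subset E_v^\times$ such that $d(J)$ fixes $W$ and $d(J\cap k_v^\times)$ fixes $\ph$. Define
\[
\ph^J(x,uj)=\vol(k_v^\times J/k_v^\times)^{-1}\ph(x,u)\qquad(u\in k_v^\times,\ j\in J),
\]
and extend it by zero. Every $\Psi$ is a sum of translates of such functions by $d(E_v^\times)$, with $J$ as small as we please. Hence the vectors $\theta(\ph^J,W)$ span $\Pi_v^B\otimes\Pi_v^{B\vee}$. At a good place, with $J=\cO_{E,v}^\times$, this construction takes the unramified function to the unramified function.

\begin{lem}\label{local}
The integral defining $\alpha_v$ converges absolutely, and
\[
Z_v(0,W,[\ph])=\epsilon(B_v)\,\alpha_v(\theta(\ph^J,W)).
\]
At a good place $\alpha_v(\xi^0_v)=\cL_v$.
\end{lem}

\begin{proof}
Drop $v$. For $b\in E$ and $g\in\bG$,
\[
[\ph](\delta n(b)g)=\epsilon(B)\int_{k^\times}\int_B\omega(g)\ph(x,u)\,\psi(t(b)\,u\Nr x)\,|u|^2\,dx\,d^\times u ,
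\]
where $B$ is embedded in $B_E$ as $B\otimes1$. By \eqref{sph} this is integrable in $t(b)$. Fourier inversion gives
\begin{equation}\label{dbl}
Z(0,W,[\ph])=\epsilon(B)\int_{ZN\bs\bG}W(g)\int_{B^\times}\omega(g)\ph(x,\Nr x^{-1})\,d^\times x\,dg .
\end{equation}
This double integral converges absolutely. Indeed, in the coordinates \eqref{iwa} the inner integrand is $O(|y|_E)$. It is supported where $x$ is bounded and $|\Nr x|\asymp q^{-m}$, a set of multiplicative volume $O(q^m)$. So we get the majorant of Proposition \ref{conv} with $\sigma=0$.

Put $x=h^{-1}$ and move the center from $B^\times$ to $\bG$. The double integral in \eqref{dbl} becomes
\[
\int_{k^\times\bs B^\times}\int_{N\bs\bG}\omega(g,(h,1))\ph(1,1)\,W(g)\,dg\,dh .
\]
By the definition of $\ph^J$, the inner integral equals the same integral for $\ph^J$ over $N\bs GL_2(E)$. By Proposition \ref{trace} it is $\tr\big((\Pi^B(h)\otimes1)\,\theta(\ph^J,W)\big)$. This proves the first two assertions. The third follows from Propositions \ref{unr} and \ref{shim}.
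\end{proof}

\begin{lem}\label{uniq}
If $\Pi_v$ is induced from a unitary character of the Borel subgroup of $GL_2(E_v)$, then it has at most one $PGL_2(k_v)$-invariant linear form, up to scalars.
\end{lem}

\begin{proof}
Consider the points of $\mathbb P^1(E_v)$ whose coordinates lie in $\mathbb P^1(k_v)$ and take at most two values. They form finitely many orbits. The stabilizer is a Borel subgroup or a split torus, on which the unnormalized inducing character has absolute value $|y|^{3/2}$ or $|y|^{\pm1/2}$ respectively. The modulus characters are $|y|$ and $1$, so these orbits carry no invariant form.

The other points form one open orbit with trivial stabilizer. This is clear for $E_v=k_v^3$. For $E_v=k_v\times K$ it holds because the affine group acts simply transitively on $K\setminus k_v$. For a cubic field it holds because $1,x,x',xx'$ are always linearly dependent, while $1,x,x^2$ are independent for $x\notin k_v$. The open orbit carries exactly one invariant form.
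\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $S$ be a finite set of places outside which every place is good. Choose any $\ph_v,W_v,J_v$ for $v\in S$, and unramified data elsewhere. Let $f\in\Pi$ have Whittaker function $\prod W_v$. Choose $v_0\notin S$, and take $\Phi_s$ and $\ph^\flat$ as in Theorem \ref{SW}. Let $\Psi=\otimes\ph_v^{J_v}$, and form $\Psi^\flat$ in the same way from $\ph^\flat$, with a smaller $J_{v_0}$ if necessary.

In the integral defining $\theta(\Psi^\flat,f)$, unfold the sum over $u\in E^\times/k^\times\simeq\bG(k)\bs GL_2(E)$. For $h\in H(\A)$ the new integrand is supported on $\bG(\A)\,d(\prod J_v)$ and is right invariant under $d(\prod J_v)$. Hence
\[
\theta(\Psi^\flat,f)(h)=\int_{\bG(k)\bs\bG(\A)}\theta(g,h;\ph^\flat)f(g)\,dg .
\]
Integrate over $H(k)\bs H(\A)$ modulo the center, and move the center from $\bG$ to $H$. The exchange of integrals is allowed by (c) and Theorem \ref{SW}. That theorem then gives the seesaw identity
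\[
(\cP\otimes\cP)\big(\theta(\Psi^\flat,f)\big)=Z(0,f,\Phi).
\]

By Proposition \ref{shim}, the tensors $\theta(\Psi^\flat,f)$ and $\theta(\Psi,f)$ differ only at $v_0$. By Lemma \ref{local}, $\alpha_{v_0}$ takes the same nonzero value on their two components there. By Lemma \ref{uniq}, $\cP\otimes\cP$ is a multiple of $\alpha_{v_0}$ in the variable at $v_0$. So we may replace $\Psi^\flat$ by $\Psi$.

Put $\xi_v=\theta(\ph_v^{J_v},W_v)$ and $\xi=\bigotimes_{v\in S}\xi_v\otimes\bigotimes_{v\notin S}\xi_v^0$. Evaluate the left side by Proposition \ref{shim}, and the right side by Propositions \ref{unfold}, \ref{conv}, \ref{unr} and Lemma \ref{local}. Since $\prod_v\epsilon(B_v)=1$, we obtain
\[
\frac{2^cL^S(1,\Pi,\Ad)}{\zeta_E^S(2)^2}\,(\cP\otimes\cP)(\xi)=\frac{L^S(\frac12,\Pi,r)}{\zeta_E^S(2)\,\zeta_k^S(2)^2}\prod_{v\in S}\alpha_v(\xi_v).
\]
This is the formula of Theorem \ref{B} for $\xi$. As $S$ grows, such tensors span $\Pi^B\otimes\Pi^{B\vee}$.
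\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Take $E$ inseparable and $B$ split. Under $k^{1/p}\simeq k$, the inclusion $GL_2(\A)\subset GL_2(\A_{k^{1/p}})$ raises the matrix entries to the $p$-th power. On bundles this is $\mathrm{Fr}^*$.

The ratio $\alpha_v(\xi_v^0)/\vol PGL_2(\cO_v)$ does not depend on $\psi$, $t$ or the basis. Locally these can be chosen to make any given $v$ good, since the $\cO_v$-dual of $\cO_{E,v}$ is free over $\cO_{E,v}$. So the ratio is $\zeta_v(2)\cL_v$ for all $v$, by Lemma \ref{local}. The Tamagawa volume of $\prod_vPGL_2(\cO_v)$ is $V=q^{3-3g_C}/\zeta_k(2)$, and $\zeta_E=\zeta_k^c$. For an unramified $F\in\Pi$, Theorem \ref{B} therefore gives
\[
|\cP(F)|^2=2^{-c}\,V\zeta_k(2)^{c-1}\,\frac{L(\frac12,\Pi,r)}{L(1,\Pi,\Ad)}\,\langle F,\bar F\rangle .
\]
The period is $V$ times the sum in the corollary, and $\langle f,\bar f\rangle=V\|f\|^2$.
\end{proof}

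\section{Root numbers and the proof of Jacquet's conjecture}

Fix $v$. Let $B^+$ and $B^-$ be the split and nonsplit quaternion algebras over $k_v$, and let $R^\pm\subset I_v(0)$ be the corresponding spaces of sections $[\ph]$. The intertwining operator $M_v(s)\Phi(g)=\int_U\Phi(w_0ng)\,dn$ is meromorphic in $s$ and maps $I_v(s)$ to $I_v(-s)$. By the Gindikin--Karpelevich formula it sends $\Phi_s^0$ to $c_v(s)\Phi_{-s}^0$, where
\[
c_v(s)=\vol(\cO_v)^6\,\frac{\zeta_v(2s-1)\zeta_v(4s-1)}{\zeta_v(2s+2)\zeta_v(4s+2)} .
\]
Put $M^*_v(s)=M_v(s)/c_v(s)$. For $p$-adic fields the next lemma belongs to the theory of \cite{KR}.

\begin{lem}\label{inter}
We have $I_v(0)=R^++R^-$. If $\Phi_0\in R^\pm$, then $M_v^*(s)\Phi_s$ is holomorphic at $s=0$, with value $\pm\Phi_0$.
\end{lem}

\begin{proof}
Neither $R^\pm$ nor $M_v^*$ depends on $\psi$, so let $\psi$ have conductor $\cO$. In Lemma \ref{dens}, let $T^+$ be the form with $\chi=1$, $a=1$, and $T^-$ the form with $\chi=-1$, $a=\varpi$. Then $C^+(T^\pm)=B^\pm$, and the Levi subgroup of $P$ carries every regular form to $T^+$ or $T^-$. By Lemma \ref{Lam}(iv),
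\begin{equation}\label{sep}
\text{a submodule of $I_v(0)$ killed by $\Lambda_{T^+}$ and $\Lambda_{T^-}$ is zero.}
\end{equation}
By Lemmas \ref{torsor} and \ref{Lam}(iii), $\Lambda_{T^\pm}$ is nonzero on $R^\pm$ and zero on $R^\mp$. By Lemma \ref{Lam}(ii), both forms vanish on the orthogonal complement of $R^++R^-$. So this complement is zero.

By Lemma \ref{Lam}(ii) again, $\Lambda_{T^\pm}\circ M_v^*(s)=\kappa_\pm(s)\Lambda_{T^\pm}$. Evaluating on $\Phi_s^0$ by Lemma \ref{dens} gives $\kappa_+(0)=1$ and
\[
\kappa_-(0)=\lim_{s\to0}\frac{1-q^{2s}}{1-q^{-2s}}=-1 .
\]
Let $\Phi_0\in R^\pm$, and put $\Xi_s=M_v^*(s)\Phi_s\mp\Phi_{-s}$. On every translate of $\Xi_s$, both $\Lambda_{T^+}$ and $\Lambda_{T^-}$ give functions of $s$ which vanish at $0$. If $\Xi_s$ did not vanish at $0$, its leading Laurent coefficient would contradict \eqref{sep}.
\end{proof}

\begin{prop}\label{parity}
For each $v$ there is exactly one $B_v$ with $\alpha_v\ne0$. If $\epsilon_v^*(\Pi)$ denotes its sign, then
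\[
\prod_v\epsilon_v^*(\Pi)=(-1)^{\ord_{s=1/2}L(s,\Pi,r)}=\prod_v\epsilon_v(\Pi).
\]
\end{prop}

\begin{proof}
At least one $B_v$ exists, by Proposition \ref{conv} and Lemmas \ref{local} and \ref{inter}. Choose one at each place, split at almost all places. Then choose $W_v$, and $\Phi_{s,v}$ with $\Phi_{0,v}$ in the corresponding $R^\pm$, so that $Z_v(0,W_v,\Phi_v)\ne0$. We take unramified data outside a finite set $S$.

The functional equation of the Eisenstein series \cite{BL} reads
\[
\cE(g,\Phi_s)=c(s)\,\cE\big(g,\textstyle\bigotimes_vM_v^*(s)\Phi_{s,v}\big),\qquad c(s)=\prod_vc_v(s).
\]
Let $k$ be the function field of $C/\mathbb F_q$. Then $\prod\vol(\cO_v)=q^{1-g_C}$ and $\zeta_k(-1)=q^{3g_C-3}\zeta_k(2)$, so $c(0)=1$. Integrate against $f$, and apply Proposition \ref{unr} and Lemma \ref{inter}. We find that $L^S(\frac12+s,\Pi,r)/L^S(\frac12-s,\Pi,r)$ tends to $\prod_v\epsilon(B_v)$ as $s\to0$. The omitted Euler factors are finite and nonzero at $\frac12$, by temperedness. So $\prod_v\epsilon(B_v)$ is given by the parity of the order of vanishing. This holds for every choice of the $B_v$, which proves uniqueness. The second equality is (a).
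\end{proof}

To separate the places we need cusp forms with prescribed components. The argument is the familiar one by Poincar\'e series and weak containment; compare \cite{Pr2}.

\begin{lem}\label{glob}
Let $K$ be a global function field, $\chi$ a unitary Hecke character, and $S$ a finite set of places containing those where $\chi$ ramifies. For $w\in S$ let $\pi_w$ be tempered with central character $\chi_w$, and suppose that some $\pi_w$ is square-integrable. Then there is a cuspidal $\pi'$ with central character $\chi$ such that:

(i) $\pi'_w\simeq\pi_w$ if $w\in S$ and $\pi_w$ is square-integrable;

(ii) $\pi'_w\simeq\pi(\mu_1|\cdot|^z,\mu_2|\cdot|^{-z})$ for some imaginary $z$, if $w\in S$ and $\pi_w=\pi(\mu_1,\mu_2)$;

(iii) $\pi'_w$ is a principal series for every $w\notin S$.
\end{lem}

\begin{proof}
Fix $w'\notin S$. For arbitrarily large $m$ there is a unitary character $\mu$ of $K_{w'}^\times$ such that $\chi\mu^{-2}$ has conductor $m$. Let $\cK_m\subset GL_2(\cO_{w'})$ be defined by $x_{12}\in\fp^{\lfloor m/2\rfloor}$, $x_{21}\in\fp^{\lceil m/2\rceil}$. It has the character
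\[
\lambda_m(x)=\mu(\det x)\,(\chi\mu^{-2})(x_{22}).
\]
Consider an irreducible representation containing $\lambda_m$. It is infinite-dimensional, and its twist by $\mu^{-1}$ has conductor at most that of its central character. So it is a principal series.

Let $\mathcal H_m$ be the subspace of $L^2(GL_2(K)\bs GL_2(\A_K),\chi)$ of vectors which transform by $\lambda_m$ at $w'$ and are spherical outside $S\cup\{w'\}$. Choose $g_1\in GL_2(K_{w'})$ such that $g_1^{-1}\gamma g_1$ is not diagonal for any noncentral $\gamma\in GL_2(K)$. This is possible since $GL_2(K)$ is countable.

Let $F\in C_c^\infty(GL_2(K_S),\chi)$. Extend it to $GL_2(\A_K)$, with central character $\chi$, by using $\lambda_m$ on $g_1\cK_m$ at $w'$ and the unit function elsewhere. Its sum over left translates by $PGL_2(K)$ lies in $\mathcal H_m$. In the inner product of two such series only finitely many $\gamma$ can occur, independently of $m$. For large $m$ only $\gamma=1$ occurs, by the choice of $g_1$. The inner product is then that of the original functions, times a volume. Hence $L^2(GL_2(K_S),\chi)$ is weakly contained in $\bigoplus_m\mathcal H_m$.

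By the spectral decomposition \cite{MW} and (a), each $\mathcal H_m$ is tempered at $S$, since it contains no characters. Conditions (i) and (ii) describe an open subset of the tempered dual with central character $\chi_S$. So this subset has positive spectral measure in some $\mathcal H_m$. The Eisenstein spectrum has no square-integrable local components, so the subset contains the $S$-component of a cuspidal constituent of $\mathcal H_m$.
\end{proof}

\begin{prop}\label{sign}
$\epsilon_v^*(\Pi)=\epsilon_v(\Pi)$ for every $v$.
\end{prop}

\begin{proof}
Suppose first that $\Pi_w=\pi(\mu_1,\mu_2)$ is a principal series for some $w|v$ of odd degree. Then $B^-\otimes E_w$ is a division algebra, so $\Pi_v^{B^-}=0$ and $\epsilon_v^*(\Pi)=1$. On the other hand $r_v=r'\oplus r'^\vee$, so that $\epsilon(\frac12,r_v)=\det r'(-1)$. There are three cases.
\begin{itemize}
\item If $E_w=k_v$, take $r'=\mu_1\otimes\bigotimes_{w'\ne w}r_{w'}$. For \'etale $E_v$ its determinant is $\eta_v$ times a square. Otherwise $p=2$ and $-1=1$.
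\item If $E_w$ is a separable cubic field, put $\mu=\mu_1|_{k_v^\times}$ and take $r'=\mu\oplus\mu\otimes\Ind(\mu_2/\mu_1)$. Its determinant is $\eta_v\mu^2$.
\item If $E_w=k_v^{1/3}$, take $r'=\mu_1^3\oplus\mu_1^2\mu_2$. Its determinant is a square, since $(\mu_1\mu_2)^3=1$.
\end{itemize}
In each case $\epsilon_v(\Pi)=1$.

Now suppose that $\Pi_w$ is square-integrable for all $w|v$ of odd degree. Choose a factor $K$ of $E$ of odd degree. It has a place of odd degree above every place of $k$. Use Lemma \ref{glob} to replace the $K$-factor of $\Pi$, keeping its central character. Prescribe the given components above $v$, and principal series at the other places of $S$. We obtain a representation $\Pi'$ to which the first part of the proof applies at every place other than $v$. By Proposition \ref{parity}, $\epsilon_v^*(\Pi')=\epsilon_v(\Pi')$.

We have $\Pi'_v\simeq\Pi_v$, except possibly when $E_v=k_v\times E_w$ with $E_w$ a separable quadratic field and $\Pi_w=\pi(\mu_1,\mu_2)$. That component may have been deformed by $z$ as in (ii). We check that neither sign depends on $z$.

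The sign $\epsilon_v^*$ is $-1$ exactly when $\Pi_v^{B^-}$ has a nonzero $(B^-)^\times$-fixed vector. Since $(B^-)^\times$ is compact modulo $k_v^\times$, there is a smooth positive function $\rho$ on $GL_2(E_w)$, right invariant under $(B^-)^\times$, which transforms on the left by $|a/d|$ under the Borel subgroup. Multiplication by $\rho^z$ identifies the restrictions to $(B^-)^\times$ of the two principal series.

For the other sign, let $\rho_1$ be the parameter of the component on $GL_2(k_v)$, and let $\mu_2'$ be the Galois conjugate of $\mu_2$. Then
\[
r_v=\rho_1\otimes\big(\mu_1|_{k_v^\times}\oplus\mu_2|_{k_v^\times}\oplus\Ind(\mu_1\mu_2')\big).
\]
The first two summands are dual to each other and contribute $\det\rho_1(-1)$. The third does not depend on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The local assertion of (ii) is contained in Propositions \ref{parity} and \ref{sign}.

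Suppose that $\cP(f)\ne0$. We may take $f$ factorizable. Theorem \ref{B} with $f'=\bar f$ shows that $L(\frac12,\Pi,r)\ne0$ and that every $\alpha_v$ is nonzero. So $\epsilon(B_v)=\epsilon_v(\Pi)$ for all $v$.

Conversely, suppose that $L(\frac12,\Pi,r)\neq0$. Then $\prod_v\epsilon_v(\Pi)=1$, so there is a quaternion algebra $B$ over $k$ with these local signs. Every $\alpha_v$ is nonzero. In particular all local transfers exist, and $\Pi^B\neq0$ by (b). Theorem \ref{B} now gives a nonzero period.
\end{proof}

\section*{Appendix: the Weil representation in characteristic two}

We check that \eqref{weil} defines a representation. The argument is valid for every $p$.

Fix $u$. For $SL_2(K)$ the assertion is \cite[Proposition 1.3]{JL}. Tensor products then give a representation of $SL_2(K)^3\rtimes S_3$, a group which contains the normalizer of the diagonal torus of $Sp_6(K)$. The formulas also visibly define a representation of the Siegel parabolic subgroup, and the two agree on the intersection.

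By a theorem of Tits \cite[II.1.7]{Se}, $Sp_6(K)$ is the sum of the torus normalizer and the three standard parabolic subgroups of semisimple rank one, amalgamated along their intersections. Two of these parabolic subgroups lie in the Siegel parabolic. The third has Levi factor $GL_1\times GL_1\times SL_2\subset SL_2^3$, and its unipotent radical lies in the Siegel parabolic. So it remains to see that $\omega(w_3)$ conjugates the root subgroups of this radical correctly.

The root subgroups which involve only $x_1$ and $x_2$ commute with $\omega(w_3)$. The others act, for $i=1,2$ and $b\in K$, by the translations $x_3\mapsto x_3+bx_i$ and by multiplication by $\psi(ub\tr(x_i\bar x_3))$. Fourier transformation in $x_3$ exchanges these, in accordance with
\[
w_3\,n\big(b(E_{i3}+E_{3i})\big)\,w_3^{-1}=m(1+bE_{i3}),
\]
where the $E_{ij}$ are the elementary matrices.

We thus have a representation $\omega_u$ of $Sp_6(K)$ for each $u$. On generators one checks that $\omega_u(d(\nu)^{-1}g\,d(\nu))=\omega_{u\nu}(g)$, which extends the action to $GSp_6(K)$. One checks in the same way that it commutes with $H$.

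\end{document}
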